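\documentclass[envcountsame]{llncs}
\usepackage{amsmath,amssymb}
\newcommand{\R}{\mathbb R}
\newcommand{\DC}{\Delta_{\mathcal C}}
\newcommand{\DE}{\Delta_{\mathcal E}}
\newcommand{\one}{\mathbf 1}
\begin{document}

\title{The Circuit Diameter Is Linear for Most Right-Hand Sides}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
The circuit diameter conjecture proposes the Hirsch bound $f-d$ for walks along the circuit directions of a $d$-dimensional polyhedron with $f$ facets. The best published bound is slightly above quadratic.

We prove a linear bound for every constraint matrix and most right-hand sides. Take any polytope and move each facet outward by an independent random fraction, at most $\varepsilon$, of its distance from the analytic center. Except with exponentially small probability, the result has circuit diameter $O(d\log(2f/(d\varepsilon)))$. For fixed $\varepsilon$ this is $O(f)$, which is optimal. The bound covers all pairs of vertices at once and involves no condition number of the matrix. Its dependence on $\varepsilon$ is optimal up to a $\log\log$ factor.

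Edge walks behave differently. We show that a polynomial bound on the combinatorial diameter for random right-hand sides would give a worst-case bound that is polynomial in the encoding length.
\end{abstract}

\section{Introduction}

The \emph{combinatorial diameter} $\DE(P)$ of a polyhedron $P$ is the diameter of its graph. It limits how fast the simplex method can be under any pivot rule. Hirsch proposed the bound $f-d$ for $f$ facets in dimension $d$. This fails for unbounded polyhedra~\cite{kw} and for polytopes~\cite{santos}, and OpenAI has recently announced polytopes of superpolynomial diameter; see the account in~\cite{cw}.

Circuit walks may leave the graph, but they keep the directions that the simplex method could use for some right-hand side. They were introduced to find out how much of the difficulty comes from having to follow edges. The basic question is: \emph{Does a linear number of circuit steps suffice?}

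\subsection{Circuit walks}

Let $P=\{z\in\R^d: Az\ge b\}$, where $A\in\R^{f\times d}$ has rank $d<f$ and rows $a_i^T$. The \emph{slack} of row $i$ at $z$ is $s_i(z)=a_i^Tz-b_i$. Suppose that $P$ is full-dimensional, and let $A'$ consist of the facet-defining rows. A \emph{circuit} of $P$ is a vector $g\neq0$ for which $A'g$ has inclusion-minimal support. Equivalently, $g$ is orthogonal to $d-1$ linearly independent rows of $A'$. In particular, edge directions are circuits.

A \emph{circuit step} moves a point of $P$ along a circuit, by a positive amount and as far as $P$ allows. A \emph{circuit walk} is a sequence of such steps. The \emph{circuit diameter} $\DC(P)$ is the least number of steps that suffices to get from any vertex to any other.

Borgwardt, Finhold and Hemmecke~\cite{bfh} conjectured that $\DC$ obeys the Hirsch bound. Borgwardt, Stephen and Yusun~\cite{bsy} related several forms of this conjecture and proved it for $d=4$ and $f=8$. The first general polynomial bounds depended on the encoding length~\cite{dks} or on the logarithm of the circuit imbalance of the matrix~\cite{dknv}. A later bound uses the straight line complexity~\cite{dkk}. Natura~\cite{natura} then proved
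\[
\DC(P)=O\big((f-d)^2\log(f-d)\big)
\]
for all polyhedra with $f-d\ge2$. Neither this nor the bound of~\cite{dknv} is subquadratic.

\subsection{Our contributions}

We fix an arbitrary matrix $A$ and let only the right-hand side vary. A random vector $b$ is \emph{$\sigma$-smooth} if its coordinates are independent and have densities at most $1/\sigma$. For example, one may add to any fixed vector independent noise that is uniform on $[0,\sigma]$, or Gaussian with standard deviation $\sigma$. The size of the noise has to be compared with the size of $P$, which we measure by the largest mean slack
\[
R(P)=\max\Big\{\frac1f\sum_{i=1}^f s_i(u): u\text{ a vertex of }P\Big\}.
\]
For empty $P$ we set $R(P)=\DC(P)=0$. Throughout, $m=\min\{d,f-d\}$ and $\ln^+x=\ln\max\{x,1\}$.

\begin{theorem}\label{main}
Let $A\in\R^{f\times d}$ have rank $d<f$, let $b$ be $\sigma$-smooth, and let $t\ge0$. With probability at least $1-e^{-t}$,
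\[
\DC(P)\le 2m\ln^+\frac{R(P)}{\sigma}+400\,m\ln\frac{ef}{m}+16t .
\]
\end{theorem}

Here $P$ may be unbounded. For polytopes the result has an affinely invariant form. Recall that the \emph{analytic center} is the point that maximizes the product of the slacks.

\begin{corollary}\label{cor}
Let $P_0=\{z: a_i^Tz\ge-1,\ i=1,\dots,f\}$ be any $d$-polytope, placed with its analytic center at the origin, and let $0<\varepsilon\le1$. Choose $\varepsilon_1,\dots,\varepsilon_f$ independently and uniformly from $[0,\varepsilon]$, and let
\[
P=\{z: a_i^Tz\ge-1-\varepsilon_i,\ i=1,\dots,f\}.
\]
Then $P_0\subseteq P\subseteq(1+\varepsilon)P_0$, and
\begin{enumerate}
\item $\DC(P)\le 416f+2d\ln(2/\varepsilon)$ with probability at least $1-e^{-f}$;
\item $\DC(P)\le 416\,d\ln(ef/d)+2d\ln(2/\varepsilon)$ with probability at least $1-e^{-d}$.
\end{enumerate}
\end{corollary}

So moving the facets of any polytope at random by up to one percent almost always gives circuit diameter $O(f)$. This order is optimal, since a box has circuit diameter $f/2$. The second bound is smaller than $f-d$ once $f\ge Cd\ln(2/\varepsilon)$, for an absolute constant $C$. Note that $f$ counts the inequalities, some of which may become redundant in $P$. Our walks do not use the directions of redundant rows.

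Perturbed right-hand sides already appear in~\cite{bsy}, where it is shown that suitable very small perturbations do not decrease the circuit diameter. A bound without the term in $\varepsilon$ would therefore be a worst-case bound. We do not prove a linear worst-case bound, and we do not decide the conjecture of~\cite{bfh}. We do show that the logarithmic dependence on the noise is nearly optimal.

\begin{theorem}\label{lower}
Let $d$ be even, $k\ge2$ and $\sigma=(1000k^2)^{-2k}$. There are a matrix with $f=(2k+3)d/2$ rows and a $\sigma$-smooth right-hand side such that $P$ is always a $d$-polytope with $R(P)\le30$, and
\[
\mathbb E\,\DC(P)\ge\frac{dk}{8}=\Omega\Big(d\,\frac{\log(1/\sigma)}{\log\log(1/\sigma)}\Big).
\]
\end{theorem}

One might suspect that the noise simply removes everything that makes walks long, for edges as well as for circuits. Our last result shows that it does not.

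\begin{theorem}\label{edges}
Let $Q$ be a simple rational polytope of dimension at least $2$ and encoding length $L$. There are a matrix whose number $f$ of rows is polynomial in $L$ and a $\sigma$-smooth right-hand side with $\sigma=1/(100f)$ such that, with probability at least $2/3$, $P$ is a polytope with $R(P)\le1$ and $\DE(P)\ge\DE(Q)$.
\end{theorem}

By Theorem~\ref{main}, these same polytopes have circuit diameter $O(f\log f)$ with high probability.

Our setting is a form of the smoothed analysis of Spielman and Teng~\cite{st04}, who perturb the matrix as well. Kelner and Spielman~\cite{ks} perturb only the right-hand side, and bound the size of a random shadow of a well-rounded polytope. Narayanan, Shah and Srivastava~\cite{nss} find a giant component of polynomial diameter after perturbing the matrix. These results concern particular or typical vertices.

The difficulty in Theorem~\ref{main} is that it concerns \emph{all} vertices. It is known that greedy circuit steps converge geometrically~\cite{dhl}, and that a sufficiently good point can then be rounded to the target~\cite{dks}. It is also known that perturbation makes such rounding possible early, for one fixed optimum~\cite{st03}. But among exponentially many vertices some have exponentially small slacks, so a direct combination of these ideas gives only a quadratic bound. We instead return to a vertex after every constant factor of progress. The vertices visited lie in nested faces. This lets us multiply the probabilities of their small slacks, and pay for the choice of the target only once.

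\medskip
The paper contains:
\begin{itemize}
\item The walk and its analysis, proving Theorem~\ref{main} and Corollary~\ref{cor}. \emph{(Section~\ref{sec:upper})}
\item Random polygons with long circuit walks, proving Theorem~\ref{lower}. \emph{(Section~\ref{sec:lower})}
\item A wedge construction that survives perturbation, proving Theorem~\ref{edges}. \emph{(Section~\ref{sec:edges})}
\item Some questions that remain. \emph{(Section~\ref{sec:disc})}
\end{itemize}

\section{The Linear Bound}\label{sec:upper}

A \emph{basis} is a set $B$ of $d$ linearly independent rows. Its \emph{basic solution} $z_B$ is the point at which these rows are tight. It depends only on the $b_i$ with $i\in B$. Hence, for $\sigma$-smooth $b$, almost surely $s_i(z_B)\ne0$ for all bases $B$ and all $i\notin B$. We then call $b$ \emph{generic}. In this case a nonempty $P$ is full-dimensional and simple. The rows tight at a vertex $u$ form a basis $B(u)$, and each of them defines a facet.

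We write $\ell=\ln(ef/m)$. Since $m\le f/2$, we have $\ell\ge\ln(2e)>1.6$.

\subsection{A walk in rounds}

Let $b$ be generic and fix a target vertex $v$. Put
\[
N=B(v),\qquad \varphi(z)=\sum_{i\in N}s_i(z),\qquad J(u)=N\setminus B(u).
\]
The function $\varphi$ is nonnegative on $P$ and vanishes there only at $v$. The set $J(u)$ consists of the target facets that the vertex $u$ still misses. Since $|J(u)|=|B(u)\setminus N|$, we have $|J(u)|\le m$.

The next lemma combines the greedy and rounding steps of~\cite{dhl,dks}. Aiming them at a known target is as in~\cite{dknv}.

\begin{lemma}[One round]\label{round}
From every vertex $u\ne v$ there is a circuit walk of at most $2|J(u)|$ steps to a vertex $u'$ with $J(u')\subseteq J(u)$ and $\varphi(u')\le\varphi(u)/e$.
\end{lemma}

\begin{proof}
Let $r=|J(u)|$, and let $F$ be the $r$-dimensional face on which the rows of $N\cap B(u)$ are tight. It contains $u$ and $v$, and our walk stays in it.

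Let $x\in F$ with $x\neq v$. Consider the cone of all $g$ such that, for every facet-defining row, $a_i^Tg$ is zero or has the sign of $a_i^T(v-x)$. This cone is pointed, it is parallel to $F$, and its extreme rays are circuits. By Carath\'eodory's theorem, $v-x$ is a sum of at most $r$ vectors $g$ on these rays. For each of them $a_i^Tg$ lies between $0$ and $a_i^T(v-x)$, so $x+g\in F$. One of them satisfies $\varphi(x+g)\le(1-1/r)\varphi(x)$. The maximal step along it is finite, since $\varphi\ge0$ on $P$, and lowers $\varphi$ at least as much. Starting from $u$, at most $r$ such steps bring $\varphi$ to $\varphi(u)/e$ or less.

Now suppose that the current point lies in the relative interior of a face $G\subseteq F$ of positive dimension. Let $g$ be the direction of a bounded or unbounded edge of $G$. If $\varphi$ varies along $g$, orient $g$ so that $\varphi$ decreases. Otherwise orient it so that the step is finite, which is possible because $P$ contains no line. In both cases the circuit step along $g$ ends in a proper face of $G$ and does not increase $\varphi$. After at most $r$ such steps we are at a vertex $u'$ of $F$, and hence $J(u')\subseteq J(u)$. \qed
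\end{proof}

Repeated rounds reach $v$, as there are only finitely many vertices. A round is cheap when few target facets are missing. So the walk can only be long if it meets vertices that miss many target facets although $\varphi$ is tiny.

\subsection{Certificates for long walks}

We record one such vertex for each order of magnitude of $|J(u)|$. Let $\kappa=\lfloor\log_2m\rfloor$, and put $n_0=1$ and $n_k=2^{k-1}$ for $1\le k\le\kappa$. Then
\begin{equation}\label{nk}
n_0+\dots+n_k=2^k\le m\qquad\text{and}\qquad 2^{k+1}\le4n_k .
\end{equation}

\begin{definition}[Certificate]
A \emph{certificate} consists of a basis $N$, a set $K\subseteq\{0,\dots,\kappa\}$, and, for each $k\in K$, a basis $B_k$, a set $D_k$ of $n_k$ rows and an integer $q_k\ge0$. We require that
\begin{enumerate}
\item[(i)] $|N\triangle B_k|\le8n_k$ for all $k\in K$,
\item[(ii)] the sets $D_k$ are pairwise disjoint, and
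\item[(iii)] $B_k\cap D_j=\emptyset$ for all $j\le k$ in $K$.
\end{enumerate}
Its \emph{weight} is $\sum_{k\in K}n_kq_k$. It is \emph{valid} for $b$ if, for every $k\in K$,
\begin{equation}\label{valid}
s_i(z_{B_k})\ge0\ \text{ for all }i\in D_k,\qquad\text{and}\qquad \sum_{i\in D_k}s_i(z_{B_k})\le m\sigma e^{-q_k}.
\end{equation}
\end{definition}

The set of certificates depends only on $A$. Only their validity depends on $b$.

\begin{lemma}\label{length}
Let $b$ be generic, and suppose that every valid certificate has weight at most $w$. Then
\[
\DC(P)\le2m\ln^+(R(P)/\sigma)+10m\ell+8w .
\]
\end{lemma}

\begin{proof}
Walk from a vertex $u$ to a vertex $v$ in rounds. At the start $\varphi(u)\le fR(P)$. Hence $\varphi\le m\sigma$ holds after at most
\[
\Big\lceil\ln^+\frac{fR(P)}{m\sigma}\Big\rceil\le\ln^+\frac{R(P)}\sigma+\ell
\]
rounds, each of at most $2m$ steps. Let $u_0,u_1,\dots$ be the vertices at which the remaining rounds begin, and let $r_p=|J(u_p)|\ge1$. By Lemma~\ref{round},
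\begin{equation}\label{nested}
J(u_0)\supseteq J(u_1)\supseteq\cdots\qquad\text{and}\qquad\varphi(u_p)\le m\sigma e^{-p}.
\end{equation}

Let $N=B(v)$. Let $K$ be the set of those $k$ for which $2^k\le r_p<2^{k+1}$ holds for some $p$. Let $q_k$ be the last such $p$, and put $B_k=B(u_{q_k})$. Then $|N\triangle B_k|=2r_{q_k}\le8n_k$, which is (i).

In increasing order of $k\in K$, choose $D_k\subseteq J(u_{q_k})$ of size $n_k$ and disjoint from the sets chosen before. This is possible because $r_{q_k}\ge2^k=n_0+\dots+n_k$, and it gives (ii). For $j\le k$ in $K$ we have $q_j\ge q_k$, and so
\[
D_j\subseteq J(u_{q_j})\subseteq J(u_{q_k})=N\setminus B_k .
\]
This is (iii). The certificate is valid by \eqref{nested}, since $z_{B_k}=u_{q_k}$ is feasible and $D_k\subseteq N$.

At most $q_k+1$ rounds have $2^k\le r_p<2^{k+1}$. By \eqref{nk}, the number of steps in the remaining rounds is therefore at most
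\[
2\sum_pr_p\le2\sum_{k\in K}2^{k+1}(q_k+1)\le8\sum_{k\in K}n_k(q_k+1)\le8w+8m .
\]
Adding the initial rounds proves the claim. \qed
\end{proof}

The vertices in a certificate may share many rows, so the events \eqref{valid} are not independent. Condition (iii) still allows us to multiply their bounds.

\begin{lemma}\label{prob}
For $\sigma$-smooth $b$, a fixed certificate is valid with probability at most
\[
\prod_{k\in K}\Big(\frac{em}{n_k}\Big)^{n_k}e^{-n_kq_k}.
\]
\end{lemma}

\begin{proof}
We use induction on $|K|$, the case $K=\emptyset$ being trivial. The event \eqref{valid} for an index $k$ depends only on the $b_i$ with $i\in B_k\cup D_k$. Let $j=\min K$, and condition on all $b_i$ with $i\notin D_j$. By (ii) and (iii), this decides the events for all $k>j$, and it fixes the point $z_{B_j}$.

The $n_j$ slacks $a_i^Tz_{B_j}-b_i$ with $i\in D_j$ are now independent, with densities at most $1/\sigma$. The event for $j$ asks them to lie in a simplex of volume $(m\sigma e^{-q_j})^{n_j}/n_j!$. Since $n_j!\ge(n_j/e)^{n_j}$, its conditional probability is at most $(em/n_j)^{n_j}e^{-n_jq_j}$. Now apply the induction hypothesis to $K\setminus\{j\}$. \qed
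\end{proof}

\subsection{Counting certificates}

It remains to see that there are few certificates. All the bases $B_k$ together are about as costly to describe as the single basis $N$.

\begin{proof}[of Theorem~\ref{main}]
There are at most $\binom fd=\binom fm\le e^{m\ell}$ choices of $N$. Put $X_k=ef/n_k$, and note that $X_k\ge2e$. There are at most $X_k^{n_k}$ choices of $D_k$. Given $N$, there are at most $X_k^{8n_k}$ choices of $B_k$. Indeed, by (i) their number is at most $(ef/(8n_k))^{8n_k}$ if $8n_k\le f$, and at most $2^f\le2^{8n_k}$ otherwise.

Let $\pi$ be the probability that some certificate of weight more than $w$ is valid. For such a certificate,
\[
\prod_{k\in K} e^{-n_kq_k}\le e^{-w/2}\prod_{k\in K} e^{-n_kq_k/2}.
\]
Moreover, $\sum_{q\ge0}e^{-n_kq/2}<3$ and $em/n_k\le X_k$. Summing the bound of Lemma~\ref{prob} over all these certificates gives
\[
\pi\le e^{-w/2}\,e^{m\ell}\prod_{k=0}^{\kappa}\big(1+3X_k^{10n_k}\big)\le\exp\Big(-\frac w2+m\ell+11\sum_{k=0}^\kappa n_k\ln X_k\Big).
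\]
Here the summand $1$ accounts for $k\notin K$. A direct computation shows that $\sum_kn_k\log_2(2^\kappa/n_k)=2^{\kappa+1}-2$. Thus
\[
\sum_{k=0}^\kappa n_k\ln X_k\le 2^\kappa\ell+2^\kappa\ln\frac m{2^\kappa}+2^{\kappa+1}\ln2\le m\ell+(m-2^\kappa)+1.4\cdot2^\kappa\le2m\ell .
\]
It follows that $\pi\le\exp(23m\ell-w/2)$. For $w=46m\ell+2t$ this is $e^{-t}$. Since $b$ is almost surely generic, Lemma~\ref{length} gives
\[
\DC(P)\le2m\ln^+(R(P)/\sigma)+378\,m\ell+16t
\]
with probability at least $1-e^{-t}$. \qed
\end{proof}

\begin{proof}[of Corollary~\ref{cor}]
The inclusions are clear. The gradient of $\sum_i\ln(1+a_i^Tz)$ vanishes at the origin, so $\sum_ia_i=0$. Hence the mean slack is constant on $P$, and $R(P)\le1+\varepsilon\le2$. The right-hand side is $\varepsilon$-smooth. The function $x\ln(ef/x)$ increases on $(0,f]$, so $m\ell\le d\ln(ef/d)\le f$. Now apply Theorem~\ref{main} with $t=f$ and with $t=d$. \qed
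\end{proof}

\section{The Dependence on the Perturbation}\label{sec:lower}

Polygons whose circuit distances are linear in the number of edges appear in~\cite{bdf} and, for monotone walks, in~\cite{bns}. We need polygons that keep this property under noise of a specified size. We obtain them by nesting flatter and flatter cones with random apexes.

\begin{proof}[of Theorem~\ref{lower}]
The circuit diameter is additive under products~\cite{bsy}. It therefore suffices to treat $d=2$ and take the product of $d/2$ independent copies.

\emph{The polygon.} Let $\Lambda=1000k^2$, so that $\sigma=\Lambda^{-2k}$. Define points $p_i=(x_i,y_i)$ for $0\le i\le k$ by
\[
p_0=0,\qquad p_{i+1}=p_i+(\Lambda^{-i}\alpha_i,\ \Lambda^{-2i}\gamma_i),
\]
where the $(\alpha_i,\gamma_i)$ are independent and uniform on $[0,1]\times[2,3]$. The rows of \emph{level} $i$ are
\[
y-y_i\ge\pm\Lambda^{-i}(x-x_i).
\]
We add the row $y\le10$ to level $0$. Then we relax each of these $2k+3$ rows by independent noise, uniform on $[0,\sigma]$. On the resulting polygon $P$ we have $|x|\le12$ and $-1\le y\le11$, so all slacks are at most $30$.

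We call $(X,Y)=(\Lambda^i(x-x_i),\ \Lambda^{2i}(y-y_i))$ the \emph{$i$-coordinates}. For $i<k$, the rows of levels $i$ and $i+1$ read
\[
Y\ge\pm X\qquad\text{and}\qquad Y-\gamma_i\ge\pm(X-\alpha_i)/\Lambda
\]
in these coordinates, each relaxed by at most $\Lambda^{-2}$.

The upper right corner $u$ of the level $0$ triangle satisfies all other rows strictly, so it is a vertex of $P$. For $i<k$, the point $p_k$ has $Y-|X|\ge1/2$ in $i$-coordinates. Moving down from $p_k$ by at most $\sigma$ thus makes a row of level $k$ tight at a point of $P$. So such a row is tight at some vertex $v$.

Suppose that a row of level $j\ge1$ is tight at a point of $P$. In $(j-1)$-coordinates this point satisfies
\[
|X|-1\le Y\le3+(|X|+1)/\Lambda .
\]
Hence $|X|\le5$ and $-1\le Y\le4$, and the point has distance less than $8$ from $p_j$. For every $i<j$, its distance from $p_j$ in $i$-coordinates is therefore less than
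\begin{equation}\label{close}
8\Lambda^{-(j-i-1)}.
\end{equation}

\emph{Short walks are unlikely.} Fix the noise, so that only the $p_i$ are random. Consider a circuit walk from $u$ to $v$ with $T\le k/2$ steps. Let $i_s$ be the highest level of a row that is tight at $u$ or at the end of one of the first $s$ steps. Thus $0=i_0\le\dots\le i_T=k$. We call the $T$ directions, together with these numbers, the \emph{pattern} of the walk. Every circuit is parallel to one of the $2k+3$ lines, whose slopes are not random. So there are at most $((4k+6)(k+1))^T$ patterns with $T$ steps.

Fix a pattern and a step $s$ with $i=i_{s-1}<j=i_s$. In a walk with this pattern, each earlier step is stopped by a row of level at most $i$. These steps can be computed from those rows alone, so the line that carries step $s$ is a function of $p_0,\dots,p_i$. The point $p_j$ has to lie within distance \eqref{close} of this line. This event depends only on $p_0,\dots,p_j$.

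Given all increments other than $p_{i+1}-p_i$, the point $p_j$ is uniform on a unit square in $i$-coordinates. Hence, given $p_0,\dots,p_i$, the event has probability at most $16\sqrt2\,\Lambda^{-(j-i-1)}\le23\Lambda^{-(j-i-1)}$. Multiplying over all such steps, the pattern occurs with probability at most
\[
23^T\Lambda^{-(k-T)}\le23^T\Lambda^{-k/2}.
\]
Since $23(4k+6)(k+1)\le\Lambda/4$, a walk from $u$ to $v$ with at most $k/2$ steps exists with probability at most $2\cdot4^{-k/2}\le1/2$.

This holds for every value of the noise. By Fubini's theorem, we can fix the $p_i$ so that $\DC(P)>k/2$ with probability at least $1/2$ over the noise. The right-hand side is then $\sigma$-smooth, and $\mathbb E\,\DC(P)\ge k/4$. \qed
\end{proof}

\section{Edge Walks Under Perturbation}\label{sec:edges}

To prove Theorem~\ref{edges}, we build a polytope with exponentially many corners. Each corner is an iterated wedge, in the sense of~\cite{kw}, over a polyhedron with one fixed matrix. The right-hand side of this polyhedron is a sum of noise terms that varies from corner to corner. At some corner it happens to reproduce $Q$.

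\subsection{The construction}

In this section $Q$ has dimension $d$ and $n$ facets, and $D=\DE(Q)$. Write $Q=\{z:Cz\ge c\}$ without redundant rows. We may assume that the origin is a vertex at distance $D$ from a vertex $v$. Choose a vector $a$ with $a^Tz\ge2$ at all nonzero vertices, and put
\[
G=C-ca^T,\qquad H(h)=\{x\in\R^d: Gx+h\ge0\}.
\]
Then $H(c)$ is the slice $\tau=a^Tx-1$ of the cone $\{(x,\tau):Cx\ge c\tau\}$ over $Q$. It is a simple polyhedron. Its vertices correspond to the nonzero vertices of $Q$, and its unbounded edges correspond to the edges of $Q$ at the origin. Hence:
\begin{quote}
$(*)$ An edge walk from the vertex corresponding to $v$ needs at least $D-1$ steps to reach a vertex on an unbounded edge.
\end{quote}

Let $\rho$ be an interior point of $Q$ with $a^T\rho=1$. Then $G\rho=C\rho-c>0$. By scaling the rows of $Cz\ge c$ we arrange that $G\rho=\one$. All these data can be chosen with encoding length polynomial in $L$. By Cramer's rule, there is thus an $\eta\in(0,1/2)$, with $\log(1/\eta)$ polynomial in $L$, that has the following property. Whenever $\|h-c\|_\infty\le\eta$, the polyhedron $H(h)$ has the same feasible bases as $H(c)$, all nondegenerate, and both $\|h\|_\infty$ and its slacks at vertices are at most $1/\eta$. Define the box
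\[
\mathcal B=\eta\sigma\,\big(c+[-\eta,\eta]^n\big).
\]
For $h\in\mathcal B$, the polyhedron $H(h)$ satisfies $(*)$, and both $\|h\|_\infty$ and its slacks at vertices are at most $\sigma$.

For $y\in\R^n$, let $\bar y$ be the mean of its coordinates, and let $\iota(y)=y+(1-2\bar y)\one$. This is an affine involution that exchanges $0$ and $\one$. For an integer $M\ge2$ chosen below, let $P$ consist of all $(x,y^1,\dots,y^M)\in\R^d\times(\R^n)^M$ with
\begin{align}
y^j\ge\alpha^j,\qquad \iota(y^j)&\ge\beta^j\qquad(j=1,\dots,M),\label{g1}\\
Gx-\textstyle\sum_jy^j&\ge\gamma,\label{g2}\\
n-\one^T\big(Gx-\textstyle\sum_jy^j\big)&\ge\gamma_0.\label{g3}
\end{align}
There are $f=2Mn+n+1$ rows. The number $\gamma_0$ and all coordinates of $\alpha^j,\beta^j,\gamma$ are independent centered Gaussians with standard deviation $\sigma=1/(100f)$. So the right-hand side is $\sigma$-smooth.

We call the noise \emph{small} if all $f$ terms have absolute value at most $1/10$. By Chebyshev's inequality this has probability at least $0.9$. The sum of all slacks is constant: it equals $(M+1)n$ minus the sum of the noise terms. As the slacks determine the point, $P$ is bounded. For small noise we also get $R(P)\le1$.

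For $\omega\in\{\pm1\}^M$, let $\nu^j=\alpha^j$ if $\omega_j=1$ and $\nu^j=\beta^j$ if $\omega_j=-1$. Put
\[
h_\omega=-\gamma-\sum_j\nu^j .
\]

\begin{lemma}\label{corner}
If the noise is small and $h_\omega\in\mathcal B$ for some $\omega$, then $\DE(P)\ge D$.
\end{lemma}

\begin{proof}
Let $\zeta^j=y^j-\alpha^j$ if $\omega_j=1$, and $\zeta^j=\iota(y^j)-\beta^j$ if $\omega_j=-1$. Let $\zeta^0$ be the slack vector of \eqref{g2}. Let $W\supseteq P$ be the polyhedron defined by $\zeta^0,\dots,\zeta^M\ge0$ alone.

Since $\iota(y)-y$ is a multiple of $\one$, we have $\sum_{j\ge1}y^j=\sum_{j\ge1}(\zeta^j+\nu^j)+\mu\one$ for an affine function $\mu$ of the $y^j$. With $x'=x-\mu\rho$, we see that $W$ is affinely isomorphic to
\[
\Big\{(x',\zeta^0,\dots,\zeta^M):\ \sum_{j=0}^M\zeta^j=Gx'+h_\omega,\quad \zeta^0,\dots,\zeta^M\ge0\Big\}.
\]
This projects onto $H(h_\omega)$, and the fibers are products of simplices. Suppose that $x'$ lies in the relative interior of a face $F$ of $H(h_\omega)$, and that $k_i$ of the numbers $\zeta_i^0,\dots,\zeta_i^M$ are positive. Then the point lies in the relative interior of a face of $W$ of dimension
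\[
\dim F+\sum_{i:\,k_i>0}(k_i-1).
\]
So vertices project onto vertices, edges project onto edges or vertices, and unbounded edges project onto unbounded edges. It follows that $(*)$ also holds in $W$, for a vertex $\hat v$ above $v$.

At a vertex of $W$, all coordinates of all $\zeta^j$ lie in $[0,\sigma]$. For each $j$, one of the vectors $y^j$ and $\iota(y^j)$ therefore has all coordinates in $[-1/5,1/5]$. The other is its image under $\iota$, and has all coordinates at least $2/5$. Thus the omitted rows of \eqref{g1} hold strictly. The slack of \eqref{g3} is $n-\gamma_0-\one^T\gamma-\one^T\zeta^0$, which is positive as well.

Consequently $P$ keeps all vertices and bounded edges of $W$, and the only other edges of $P$ at these vertices are the truncated unbounded edges of $W$. As $W$ is unbounded, $P$ has a vertex that is not a vertex of $W$. By $(*)$, its distance from $\hat v$ is at least $D$. \qed
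\end{proof}

\subsection{Finding the right corner}

We use the second moment method, as in the study of random partitioning~\cite{kklo}.

\begin{lemma}\label{hit}
For a suitable $M=O(n^3\log(n/\eta))$, with probability at least $0.8$ there is an $\omega$ with $h_\omega\in\mathcal B$.
\end{lemma}

\begin{proof}
Put $\lambda=\sigma\sqrt{M/2}$ and write $h_\omega=\xi+\lambda Y_\omega$, where
\[
\xi=-\gamma-\frac12\sum_j(\alpha^j+\beta^j),\qquad Y_\omega=\frac1{2\lambda}\sum_j\omega_j(\beta^j-\alpha^j).
\]
The vector $\xi$ is independent of the family of all $Y_\omega$. Each $Y_\omega$ is a standard Gaussian vector. The cross-covariance of $Y_\omega$ and $Y_{\omega'}$ is $\theta I$, where $\theta=\omega^T\omega'/M$.

We have $\mathbb E\|\xi/\lambda\|_2^2\le2n$, so $\|\xi/\lambda\|_2^2\le20n$ with probability at least $0.9$. Fix such a $\xi$, and let $\mathcal B'=(\mathcal B-\xi)/\lambda$. Every $y\in\mathcal B'$ satisfies $\|y\|_2^2\le(\sqrt{20}+1)^2n\le30n$. The side length of $\mathcal B'$ is $2\eta^2\sqrt{2/M}$. Hence
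\[
p:=\Pr[Y_\omega\in\mathcal B']\ge\big(2\eta^2\sqrt{2/M}\big)^n(2\pi)^{-n/2}e^{-15n}=\exp\big(-O(n\log(M/\eta))\big).
\]

Let $\theta_0=1/(500n)$. By Hoeffding's inequality, two random sign vectors have $|\theta|>\theta_0$ with probability at most $2\exp(-M\theta_0^2/2)$. So there is a set $\Omega$ of $\lfloor\exp(M\theta_0^2/4)\rfloor$ sign vectors in which all pairs have $|\theta|\le\theta_0$. We choose $M=O(n^3\log(n/\eta))$ so that $|\Omega|\,p\ge100$.

For a pair in $\Omega$ and points $y,y'\in\mathcal B'$, the joint density of $(Y_\omega,Y_{\omega'})$ at $(y,y')$ exceeds the product of the two marginal densities by a factor of at most
\[
(1-\theta^2)^{-n/2}\exp\Big(\frac{|\theta|\,|y^Ty'|}{1-\theta^2}\Big)\le\exp(32n\theta_0)<1.09 .
\]
Let $Z$ count the $\omega\in\Omega$ with $Y_\omega\in\mathcal B'$. Then $\mathbb EZ\ge100$ and $\operatorname{Var}Z\le\mathbb EZ+0.09(\mathbb EZ)^2$. Chebyshev's inequality gives $\Pr[Z=0]\le0.1$. \qed
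\end{proof}

\begin{proof}[of Theorem~\ref{edges}]
For $M$ as in Lemma~\ref{hit}, the number $f$ is polynomial in $L$. With probability at least $0.7$, the noise is small and some $h_\omega$ lies in $\mathcal B$. Now apply Lemma~\ref{corner}. \qed
\end{proof}

\section{Discussion}\label{sec:disc}

One motivation in~\cite{bsy} is to understand what separates edge walks from circuit walks. Random right-hand sides give one answer. For circuits, they yield a bound of the order that Hirsch proposed, whatever the matrix. For edges, they leave the problem as hard as the worst case, measured by the encoding length. In particular, any family of simple polytopes with diameter superpolynomial in the encoding length would give superpolynomial diameters in this model. We do not know whether the recently announced examples have this property.

Corollary~\ref{cor} also restricts the search for superlinear circuit diameters. If a polytope has circuit diameter above $Kf$ for a large $K$, then it loses this property under almost all perturbations of relative size $e^{-\Omega(K)}$. We leave open whether such polytopes exist for every $K$.

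Finally, our walks need not be monotone for a given objective that is optimized at the target. The greedy steps in Lemma~\ref{round} are monotone for every such objective, but the rounding steps control only $\varphi$. It would be interesting to know whether Theorem~\ref{main} holds for the monotone circuit diameter.

\begin{thebibliography}{99}

\bibitem{bns} A.~E. Black, C.~N\"obel, R.~Steiner. Short circuit walks in fixed dimension. Preprint, 2025.

\bibitem{bdf} S.~Borgwardt, J.~A. De Loera, E.~Finhold. Edges versus circuits: a hierarchy of diameters in polyhedra. \emph{Adv. Geom.} 16, 2016.

\bibitem{bfh} S.~Borgwardt, E.~Finhold, R.~Hemmecke. On the circuit diameter of dual transportation polyhedra. \emph{SIAM J. Discrete Math.} 29, 2015.

\bibitem{bsy} S.~Borgwardt, T.~Stephen, T.~Yusun. On the circuit diameter conjecture. \emph{Discrete Comput. Geom.} 60, 2018. arXiv:1611.08039.

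\bibitem{cw} Y.~Chen, A.~Wiebe. Non-realizability of 4091 topological prismatoids. arXiv:2611.38348, 2026.

\bibitem{dkk} D.~Dadush, S.~Kober, Z.~K. Koh. On circuit diameter and straight line complexity. arXiv:2602.05699, 2026.

\bibitem{dknv} D.~Dadush, Z.~K. Koh, B.~Natura, L.~A. V\'egh. On circuit diameter bounds via circuit imbalances. \emph{Math. Program.} 206, 2024. arXiv:2111.07913.

\bibitem{dhl} J.~A. De Loera, R.~Hemmecke, J.~Lee. On augmentation algorithms for linear and integer-linear programming: from Edmonds--Karp to Bland and beyond. \emph{SIAM J. Optim.} 25, 2015.

\bibitem{dks} J.~A. De Loera, S.~Kafer, L.~Sanit\`a. Pivot rules for circuit-augmentation algorithms in linear optimization. \emph{SIAM J. Optim.} 32, 2022.

\bibitem{kklo} N.~Karmarkar, R.~M. Karp, G.~S. Lueker, A.~M. Odlyzko. Probabilistic analysis of optimum partitioning. \emph{J. Appl. Probab.} 23, 1986.

\bibitem{ks} J.~A. Kelner, D.~A. Spielman. A randomized polynomial-time simplex algorithm for linear programming. \emph{Proc. STOC}, 2006.

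\bibitem{kw} V.~Klee, D.~W. Walkup. The $d$-step conjecture for polyhedra of dimension $d<6$. \emph{Acta Math.} 117, 1967.

\bibitem{nss} H.~Narayanan, R.~Shah, N.~Srivastava. A spectral approach to polytope diameter. \emph{Proc. ITCS}, 2022.

\bibitem{natura} B.~Natura. Circuit diameter of polyhedra is strongly polynomial. arXiv:2602.06958, 2026.

\bibitem{santos} F.~Santos. A counterexample to the Hirsch conjecture. \emph{Ann. of Math.} 176, 2012.

\bibitem{st03} D.~A. Spielman, S.-H. Teng. Smoothed analysis of termination of linear programming algorithms. \emph{Math. Program.} 97, 2003.

\bibitem{st04} D.~A. Spielman, S.-H. Teng. Smoothed analysis of algorithms: why the simplex algorithm usually takes polynomial time. \emph{J. ACM} 51, 2004.

\end{thebibliography}

\end{document}
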